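\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref,fullpage}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\fM}{\mathfrak M}
\newcommand{\bfm}{\mathbf m}
\newcommand{\bfv}{\mathbf v}
\newcommand{\red}{\mathrm{red}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
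\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}
\title{Counting $\cM$-points on toric varieties by partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Moerman's asymptotic formula for the $\cM$-points of
bounded height on a split toric variety over $\QQ$. It covers every big and nef
divisor class, and it includes the power saving and the leading constant.
Multivariable Tauberian theorems and iterated residues are replaced by an
induction on a partial fraction identity. The same argument determines the
leading constant for divisor classes which are not adjoint rigid.
\end{abstract}
\maketitle
\tableofcontents

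\section{Introduction}

This article is about counting the rational points of a toric variety whose
coordinates factor in a prescribed way. One fixes a set $\fM\subset\NN^n$ and
asks that, at each prime, the valuations of the $n$ coordinates form an element
of $\fM$. The resulting $\cM$-points include the points with squarefree
coordinates, the Campana points, and the points whose coordinates have a
squareful product.

Manin's conjecture for toric varieties was proved by Batyrev and Tschinkel
\cite{BT95,BT96,BT98a} using harmonic analysis, and again in the split case over
$\QQ$ by Salberger \cite{Sal98} using universal torsors. Power savings were
obtained by de la Bret\`eche \cite{Bre01a}, Chambert-Loir and Tschinkel
\cite{CLT01}, and Essouabri \cite{Ess07}. Campana points of bounded
log-anticanonical height were counted by Pieropan and Schindler \cite{PS24} and
by Shute and Streeter \cite{SS24}. Moerman then formulated a conjecture for
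general $\cM$-points \cite{Moe25a} and proved it for split toric varieties over
$\QQ$ \cite{Moe25b}. We give a simpler proof of this last result.

Consider a smooth proper split toric variety $X$ over $\QQ$ with dense torus $U$
and boundary components $D_1,\dots,D_n$. A set $\fM\subset\NN^n$ with $0\in\fM$
defines a toric pair $(X,M)$, which is called proper if $\fM$ has a nonzero
element on every coordinate axis. Let $\mult_p(x)\in\NN^n$ list the $p$-adic
valuations of the integral Cox coordinates of $x$. Given an integer $S\geq1$ and
a big and nef class $L$ with toric height $H_L$, put
\[
N_{(X,M),L,S}(B)=\#\{x\in U(\QQ)\mid H_L(x)\leq B,\
\mult_p(x)\in\fM\text{ for all primes }p\nmid S\}.
\]
Let $a=a((X,M),L)$ and $b=b(\QQ,(X,M),L)$ be the invariants recalled in
Definition~\ref{def:ab}.

\begin{theorem}[{Moerman \cite[Theorem 1.1]{Moe25b}}]\label{thm:main}
If $(X,M)$ is proper and $L$ is big and nef, then
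\[
N_{(X,M),L,S}(B)=B^{a}\bigl(Q(\log B)+O(B^{-\theta})\bigr)
\]
for some $\theta>0$ and some polynomial $Q$ of degree exactly $b-1$. When $L$ is
adjoint rigid with respect to $(X,M)$, the leading coefficient of $Q$ is the one
predicted by \cite[Conjecture~1.4]{Moe25a}. It is written out in
Theorems~\ref{thm:full} and~\ref{thm:tamagawa}.
\end{theorem}

As in \cite{Moe25b}, we prove the formula for all quasi-proper pairs; see
Theorem~\ref{thm:full}. That theorem also gives the leading coefficient with no
rigidity hypothesis. For certain non-proper pairs our value corrects a formula
in \cite{Moe25b}, as we explain in Remark~\ref{rem:correction}.

The proof in \cite{Moe25b} rests on two multivariable Tauberian theorems of de
la Bret\`eche \cite{Bre01b}, applied to a Dirichlet series with one variable for
each maximal cone. They leave a volume to be estimated, which is done by
subdividing the fan and extending Salberger's calculation to universal torsors
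of pairs. The harmonic analysis proofs rest instead on a theorem about iterated
residues of functions with poles along hyperplanes, developed in
\cite{BT98a,BT96,ST99,CLT01} and used in \cite{SS24}. The recent works
\cite{Bon26,TTT26} count points in boxes with respect to all heights at once.
They obtain the leading term for rational points of bounded anticanonical
height, and do not cover Theorem~\ref{thm:main}.

We start from Batyrev and Tschinkel's integral formula for the height zeta
function, which for a split torus over $\QQ$ is just Fourier inversion on
$\RR^d$. It leads to integrals
\[
I_J(s)=\int_{\RR^d}\frac{f(s,it)\dd t}{\prod_{v\in J}(s-1+i\langle t,v\rangle)},
\]
where $f$ is holomorphic and $J$ is a finite set of vectors. If the convex hull
of $J$ misses the origin, then one translation of the contour moves it away from
all the poles, so $I_J$ is holomorphic across $\Re s=1$. Otherwise there is a
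convex relation $\sum c_vv=0$, and then
\[
(s-1)I_J(s)=\sum_{v\in J}c_vI_{J\setminus\{v\}}(s).
\]
Induction on $J$ gives the continuation, the bound on the order of the pole and
the growth in vertical strips, all at once. No pole is crossed and $f$ never
changes, so there are no residues whose integrability has to be checked. The
leading term at $s=1$ then follows by dominated convergence. It is a sum of
nonnegative terms, one of which is visibly positive, so the non-rigid case needs
no separate treatment.

The proof of the asymptotic uses only basic toric geometry, Fourier inversion
and Cauchy's theorem, and we take only definitions from \cite{Moe25a,Moe25b}.
Several steps are nevertheless known in substance. The choice of divisor in
Proposition~\ref{prop:geometry}, the Euler product in Lemma~\ref{lem:euler} and
the treatment of Brauer classes in Theorem~\ref{thm:tamagawa} follow
\cite{Moe25b}. Lemma~\ref{lem:arch} is a version of an estimate from
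\cite{BT95}. For rational points, the expression of a non-rigid constant as a
sum over fibres goes back to \cite{BT96,BT98b}. Removing a denominator by means
of a linear relation is a standard device for hyperplane arrangements, see
e.g.\ \cite{BV99}. Our contribution is to use convex relations in this way to
avoid the residue calculus, and to compute the leading term directly.

\subsection{Structure of the paper}
Section~\ref{sec:geometry} translates the invariants of a toric pair into convex
geometry. Section~\ref{sec:count} states the general theorem, gives examples and
compares the constant with the conjecture. The proof occupies
Sections~\ref{sec:partI} and~\ref{sec:partII}; its key step is
Lemma~\ref{lem:key}.

\subsection{Notation}
We let $\NN=\{0,1,2,\dots\}$. The letter $p$ denotes a prime, and $p\leq\infty$
denotes a place of $\QQ$. For a lattice $N$ we write $N^\vee$ for its dual and
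$N_\RR=N\otimes\RR$, and we fix dual Euclidean norms on $N_\RR$ and
$N^\vee_\RR$. Lebesgue measure on a rational subspace $W\subset N_\RR$ is
normalized so that $N\cap W$ has covolume $1$. The one exception is the measure
$\mathrm dt$ on $N^\vee_\RR$, which includes the factor $(2\pi)^{-\dim N_\RR}$
from the Fourier inversion formula.

\section{Convex geometry of toric pairs}\label{sec:geometry}

Throughout, $X$ is given by a complete regular fan $\Sigma$ for a lattice $N$ of
rank $d\geq1$. We write $\Sigma_{\max}$ for the set of maximal cones,
$\rho_j\in N$ for the primitive generator of the ray of $D_j$, and $\chi^\mu$
for the character of $U$ attached to $\mu\in N^\vee$. Our reference for toric
varieties is \cite{CLS11}.

\subsection{Valuation vectors and \texorpdfstring{$\cM$}{M}-points}
For $p\leq\infty$, define $\Log_p\colon U(\QQ_p)\to N_\RR$ by
$\langle\mu,\Log_px\rangle=-\log|\chi^\mu(x)|_p$. At a prime we have
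$\Log_px=v_p(x)\log p$ with $v_p(x)\in N$. By unique factorization, the map
\begin{equation}\label{eq:factor}
U(\QQ)\to\bigoplus_pN,\qquad x\mapsto\bfv=(v_p(x))_p,
\end{equation}
is surjective with kernel $\{\pm1\}^d$, and $\Log_\infty x=-y(\bfv)$, where
$y(\bfv)=\sum_pv_p\log p$.

Let $\NN^n_\red$ be the set of $\bfm\in\NN^n$ for which the $\rho_j$ with
$m_j>0$ lie in a common cone of $\Sigma$. As $\Sigma$ is complete and regular,
$\phi(\bfm)=\sum m_j\rho_j$ is a bijection $\NN^n_\red\to N$. In Cox coordinates
$\chi^\mu(x)=\prod x_j^{\langle\mu,\rho_j\rangle}$, so this bijection takes
$\mult_p(x)$ to $v_p(x)$.

\begin{notation}
For a toric pair $(X,M)$, let $\fM_\red=\fM\cap\NN^n_\red$. Let $\Gamma_M$
consist of the nonzero elements of $\fM_\red$ which are not a sum of two or more
nonzero elements of $\fM$. Put
\[
A=\phi(\fM_\red),\qquad\Gamma=\phi(\Gamma_M),\qquad
A_p=\begin{cases}A&\text{if }p\nmid S,\\ N&\text{if }p\mid S.\end{cases}
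\]
\end{notation}

Thus we are counting the $x\in U(\QQ)$ with $v_p(x)\in A_p$ for all $p$. Every
element of $A$ is a sum of elements of $\Gamma$ lying in one cone. All our pairs
are smooth, as in \cite{Moe25b}; what we use of this is that $\Gamma$ is finite.
For a proper pair, finiteness is automatic. Indeed, if $m$ is sufficiently
divisible, then distinct elements of $\Gamma_M$ which are congruent modulo $m$
are incomparable in $\NN^n$, and Dickson's lemma applies.

\subsection{Divisors and piecewise linear functions}
To an $\RR$-divisor $D=\sum a_jD_j$ we attach the function $h_D$ on $N_\RR$
which is linear on each cone and satisfies $h_D(\rho_j)=a_j$. By the class of
$h_D$ we mean the class of $D$. Two such functions have the same class exactly
when they differ by a linear form.

Let $\ZZ^\Gamma$ be the free group on symbols $\tilde D_v$, $v\in\Gamma$, and
put $\pr_M^*D=\sum_{v\in\Gamma}h_D(v)\tilde D_v$. The Picard group and canonical
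class of the pair are
\[
\Pic(X,M)=\ZZ^\Gamma\Big/\Bigl\{\sum_{v\in\Gamma}\langle\mu,v\rangle\tilde D_v
\Bigm|\mu\in N^\vee\Bigr\},\qquad
K_{(X,M)}=-\sum_{v\in\Gamma}[\tilde D_v],
\]
and $\Eff^1(X,M)\subset\Pic(X,M)_\RR$ is the cone generated by the
$[\tilde D_v]$.

\begin{definition}\label{def:ab}
Let $L\in\Pic(X)_\QQ$ be big and nef. Then
\[
a=a((X,M),L)=\inf\{t\in\RR\mid t\pr_M^*L+K_{(X,M)}\in\Eff^1(X,M)\},
\]
and $b=b(\QQ,(X,M),L)$ is the codimension of the smallest face of $\Eff^1(X,M)$
containing the \emph{adjoint class} $a\pr_M^*L+K_{(X,M)}$. The pair is
\emph{quasi-proper} with respect to $L$ if $\fM$ can be enlarged to give a
proper pair with the same value of $a$.

The class $L$ is \emph{toric adjoint rigid} if the adjoint class has only one
effective representative in $\QQ^\Gamma$. It is \emph{adjoint rigid} if the same
holds in the larger group $\Div(U)_\QQ\oplus\QQ^\Gamma$. In this group the
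principal divisor of a Laurent polynomial $f=\sum c_\mu\chi^\mu$ is
$\operatorname{div}_Uf+\sum_v\min_{c_\mu\neq0}\langle\mu,v\rangle\tilde D_v$.
\end{definition}

\subsection{The critical vectors}
From now on $(X,M)$ is quasi-proper with respect to $L$. Let $P_t$ be the
polyhedron of functions $h$ of class $tL$ with $h\geq1$ on $\Gamma$, or
equivalently on $A\setminus\{0\}$. The effective representatives of
$t\pr_M^*L+K_{(X,M)}$ in $\RR^\Gamma$ are the divisors
$\sum(h(v)-1)\tilde D_v$ with $h\in P_t$. Hence
$a=\inf\{t\mid P_t\neq\emptyset\}$. Put
\[
\Gamma^\circ=\{v\in\Gamma\mid h(v)=1\text{ for all }h\in P_a\},\qquad
r=\#\Gamma^\circ,\qquad W=\operatorname{span}_\RR\Gamma^\circ .
\]

\begin{proposition}\label{prop:geometry}
The number $a$ is positive and rational, and the following hold.
\begin{enumerate}
\item Some $h\in P_a$ is positive on $N_\RR\setminus\{0\}$ and satisfies $h>1$
on $A\setminus(\Gamma^\circ\cup\{0\})$.
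\item The set $\Gamma^\circ$ is nonempty, and $\sum_{v\in\Gamma^\circ}c_vv=0$
for some numbers $c_v>0$.
\item We have $b=r-\dim W$.
\item If $L$ is toric adjoint rigid, then $A\subset W$. If $L$ is adjoint rigid,
then $W=N_\RR$ and $P_a$ is a point.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\tilde P_t\subset P_t$ be the polyhedra of a proper enlargement with the
same $a$. A function in $\tilde P_t$ is positive on every ray of $\Sigma$, which
forces $t>0$. The big class $L$ has a representative with all $a_j>0$, so
$\tilde P_t\neq\emptyset$ for large $t$. Thus $a$ is the value of a feasible and
bounded rational linear program. So $a$ is rational, $\tilde P_a\neq\emptyset$
and $a>0$.

(1) Take $h$ in the relative interior of $P_a$, close to a point of
$\tilde P_a$. Then $h$ is positive away from $0$, and $h>1$ on
$\Gamma\setminus\Gamma^\circ$. On the nonzero elements of $A\setminus\Gamma$ we
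have $h\geq2$.

(2) If $\Gamma^\circ$ were empty, then $(1-\eps)h\in P_{(1-\eps)a}$ for small
$\eps>0$, which is impossible. If a linear form $\mu$ is nonnegative on
$\Gamma^\circ$, then $h+\eps\mu\in P_a$ for small $\eps>0$, so $\mu$ vanishes on
$\Gamma^\circ$. By duality, the cone generated by $\Gamma^\circ$ is $W$. In
particular it contains $-\sum_{v\in\Gamma^\circ}v$, which gives the relation.

(3) The smallest face containing the adjoint class is generated by those
$[\tilde D_v]$ which occur in some effective representative, that is, by those
with $v\notin\Gamma^\circ$. The quotient of $\Pic(X,M)_\RR$ by their span is the
cokernel of $N_\RR^\vee\to\RR^{\Gamma^\circ}$, which has dimension $r-\dim W$.

(4) In either case all elements of the rational polyhedron $P_a$ agree on
$\Gamma$. If $\mu\in N^\vee$ vanishes on $W$, then $h+\eps\mu\in P_a$ for small
$\eps$, so $\mu$ vanishes on $\Gamma$. Hence $A\subset W$. If such a $\mu$ is
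nonzero, then the principal divisor of $1+\chi^\mu$ is effective and nonzero, so
$L$ is not adjoint rigid. Finally, two elements of $P_a$ differ by a linear form
which vanishes on $W$.
\end{proof}

We fix $h$ as in (1). Put $a_j=h(\rho_j)>0$, and fix $c\geq1$ such that
$|y|\leq c\,h(y)$ for all $y\in N_\RR$.

\subsection{The \texorpdfstring{$\alpha$}{alpha}-constant}
Let $(X,M^\circ)$ be the pair with $\Gamma^\circ\cup\{0\}$ in place of $A$. The
$\alpha$-constant of \cite[Definition 3.2]{Moe25b} is
\[
\alpha=\alpha((X,M),L)=\frac1{\#\Pic(X,M^\circ)_{\mathrm{torsion}}}
\int_{\Eff^1(X,M^\circ)^\vee}e^{-\langle\pr_{M^\circ}^*L,x\rangle}\dd x,
\]
with the measure normalized by $\Pic(X,M^\circ)^\vee$. We use this definition
whether or not $L$ is adjoint rigid.

Define $\pi\colon\RR^{\Gamma^\circ}\to W$ by $\pi(u)=\sum u_vv$. Put
$E(u)=e^{-\sum u_v}$ if all $u_v\geq0$, and $E(u)=0$ otherwise.

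\begin{lemma}\label{lem:psi}
The image under $\pi$ of the probability measure $E(u)\dd u$ has a density
$\psi$ on $W$ which is bounded, is continuous at $0$, and satisfies
$\psi(0)=a^{-b}\alpha>0$.
\end{lemma}

\begin{proof}
Let $R=\ker\pi$, which has dimension $b$, and let
$q=[N\cap W:\pi(\ZZ^{\Gamma^\circ})]$. Choose a basis $\Gamma'\subset\Gamma^\circ$
of $W$, and let $\iota\colon W\to\RR^{\Gamma'}\subset\RR^{\Gamma^\circ}$ be the
corresponding section of $\pi$. The density is
\[
\psi(w)=\frac1q\int_RE(\iota(w)+x)\dd x .
\]
The $x_v$ with $v\notin\Gamma'$ are coordinates on $R$, and for every $w$ the
integrand is at most the integrable function
$\prod_{v\notin\Gamma'}e^{-x_v}\mathbf 1_{x_v\geq0}$. So $\psi$ is bounded. By
Proposition~\ref{prop:geometry}(2), $R$ contains a vector with positive
coordinates. Therefore $\psi(0)>0$, and almost every $x\in R$ has no zero
coordinate. Since $E$ is continuous at such $x$, dominated convergence shows
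that $\psi$ is continuous at $0$.

The group $\Pic(X,M^\circ)$ is the cokernel of the transpose of
$\pi\colon\ZZ^{\Gamma^\circ}\to N$. So its dual is $R\cap\ZZ^{\Gamma^\circ}$,
and by the Smith normal form its torsion subgroup has order $q$. The dual of the
effective cone is $R\cap[0,\infty)^{\Gamma^\circ}$. As $h=1$ on $\Gamma^\circ$,
the class $a\pr^*_{M^\circ}L$ acts on $R$ by $x\mapsto\sum x_v$. Hence
$\alpha=a^b\psi(0)$.
\end{proof}

\section{Counting \texorpdfstring{$\cM$}{M}-points of bounded height}\label{sec:count}

\subsection{Heights}
Let $L$ be represented by an invariant $\QQ$-divisor $D$. The toric height of
\cite{BT95} is
\[
H_L(x)=\prod_{p\leq\infty}e^{h_D(\Log_px)} .
\]
By the product formula it is unchanged if a linear form is added to $h_D$. Since
$L$ is nef, $h_D$ is the maximum of its linear pieces, and the product formula
turns this definition into the product of maxima of monomials used in
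\cite[\S3.1]{Moe25b}. We work with $H=H_L^a$. If $x$ maps to $\bfv$ under
\eqref{eq:factor}, then
\begin{equation}\label{eq:height}
H(x)=e^{h(-y(\bfv))}\prod_pp^{h(v_p)} .
\end{equation}

\subsection{The general asymptotic formula}
Let $\bar N=N/(N\cap W)$. For a coset $\bar v\in\bar N$, and for
$\bar\bfv\in\bigoplus_p\bar N$ with any lift $\bfv\in\bigoplus_pN$, put
\[
C_p(\bar v)=(1-p^{-1})^r\sum_{v\in A_p\cap\bar v}p^{-h(v)},\qquad
C_\infty(\bar\bfv)=2^d\int_We^{-h(w-y(\bfv))}\dd w .
\]

\begin{theorem}\label{thm:full}
Let $L\in\Pic(X)_\QQ$ be big and nef, let $(X,M)$ be a smooth toric pair which
is quasi-proper with respect to $L$, and let $S\geq1$. Then
\[
N_{(X,M),L,S}(B)=B^a\bigl(Q(\log B)+O(B^{-\theta})\bigr),
\]
where $\theta>0$ and $Q$ is a polynomial of degree $b-1$ with leading
coefficient
\[
C=\frac{\alpha\,\tau}{a\,(b-1)!},\qquad
\tau=\sum_{\bar\bfv\in\bigoplus_p\bar N}C_\infty(\bar\bfv)\prod_pC_p(\bar v_p)
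\in(0,\infty).
\]
If $L$ is adjoint rigid, or if $L$ is toric adjoint rigid and $S=1$, then
$\tau=C_\infty\prod_pC_p$ with
\[
C_p=(1-p^{-1})^r\sum_{v\in A_p}p^{-h(v)},\qquad C_\infty=2^d\int_We^{-h(w)}\dd w .
\]
If $L$ is adjoint rigid, then moreover $r=d+b$ and
$C_\infty=2^d\sum_{\sigma\in\Sigma_{\max}}\prod_{\rho_j\in\sigma}a_j^{-1}$.
\end{theorem}

The special cases follow from the general formula and
Proposition~\ref{prop:geometry}. In both of them $A_p\subset W$ for all $p$, so
only $\bar\bfv=0$ contributes. In the adjoint rigid case $W=N_\RR$, and we
integrate over each maximal cone separately. Since
$h(\phi(\bfm))=\sum a_jm_j$, the adjoint rigid constant is the one in
\cite[Theorem 3.3]{Moe25b}.

\subsection{Examples}

\begin{example}
Consider the points of $\PP^2$ whose coprime coordinates have a nonzero
squareful product, with $L=\mathcal O(1)$. Here $a_j=\frac12$, $a=\frac32$ and
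$\Gamma^\circ=\{2\rho_j,-\rho_j\mid j=1,2,3\}$, so $b=4$. If $u,u'$ are
independent exponential variables of mean $1$, then $2u-u'$ has density
$f(y)=\frac13\min(e^{-y/2},e^y)$. As $N=\ZZ^3/\ZZ(1,1,1)$, we get
$\psi(0)=\int_\RR f^3=\frac1{27}$. Also $C_\infty=48$. This recovers the
constant of \cite[Example 1.2]{Moe25b}:
\[
C=\frac{(3/2)^3\cdot48}{27\cdot3!}\prod_pC_p
=\prod_p(1-p^{-1})^6\left(\frac{1-p^{-3/2}}{(1-p^{-1/2})^3}-3p^{-1/2}\right).
\]
\end{example}

\begin{example}\label{ex:diagonal}
Let $X=\PP^1\times\PP^1$, $L=\mathcal O(1,1)$, $S=1$ and $A=\{0,\pm(1,1)\}$.
Then $a=b=1$, and we may take $h(y)=\frac12(|y_1|+|y_2|)$. Adjoining $(\pm2,0)$
and $(0,\pm2)$ to $A$ shows that the pair is quasi-proper. The class $L$ is
toric adjoint rigid but not adjoint rigid. We find $\alpha=\frac12$ and
$C_\infty=8$, so
\[
C=4\prod_p(1-p^{-1})^2(1+2p^{-1}).
\]
This can be checked directly. The points are $(\pm m/m',\pm m/m')$ with
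$m,m'\geq1$ and $mm'$ squarefree, their height is $\max(m,m')^2$, and the Euler
product is the density of such pairs $(m,m')$.
\end{example}

\begin{remark}\label{rem:correction}
For toric adjoint rigid $L$, \cite[Theorem 3.3]{Moe25b} expresses $C_\infty$ as
$2^d$ times a sum of nonnegative terms over the maximal cones of a subdivision
of $\Sigma$. In Example~\ref{ex:diagonal}, each of the four cones adjacent to
the diagonal contributes $1$, so that expression is at least $16$, whereas the
correct value is $8$. The reason is that the regions attached there to different
cones can overlap in positive measure when $W\neq N_\RR$. The statement of
Theorem~\ref{thm:main} is not affected.
\end{remark}

\subsection{The constant as a Tamagawa number}
Suppose that $L$ is adjoint rigid. We recall what \cite[Conjecture 1.4]{Moe25a}
predicts in our setting; compare \cite[\S3.4]{Moe25b}. Let $\tau_{X,p}$ be the
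measure on $X(\QQ_p)$ given by the toric metric on $K_X$, and let
$\tau_{(X,M^\circ)}=\tau_{X,\infty}\prod_p(1-p^{-1})^b\tau_{X,p}$. The predicted
constant is
\[
\frac{\alpha}{a\,(b-1)!}\sum_\beta\hat\tau(\beta),\qquad
\hat\tau(\beta)=\int\frac{\chi_\beta(x)}{H_{aL+K_X}(x)}\dd\tau_{(X,M^\circ)} .
\]
The integral is over the adelic $\cM$-points, and is the product of the local
integrals over $U(\RR)$ and the sets $v_p^{-1}(A_p)$. The class $\beta$ runs
over the algebraic Brauer group of $(X,M^\circ)$ modulo constants, and
$\chi_\beta$ is given by the Brauer--Manin pairing. We only need to know that
this group is a subgroup of $\Br_1U/\Br\QQ$.

\begin{theorem}[{cf.\ \cite[Theorem 3.8]{Moe25b}}]\label{thm:tamagawa}
If $L$ is adjoint rigid, then $\hat\tau(0)=\tau$, and $\hat\tau(\beta)=0$ for
$\beta\neq0$. Hence $C$ is the predicted constant.
\end{theorem}

\begin{proof}
Let $\omega=\bigwedge_k\mathrm d\chi^{\mu_k}/\chi^{\mu_k}$ for a basis $(\mu_k)$
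of $N^\vee$, and let $h_0$ be the function attached to
$\sum D_j=-\operatorname{div}\omega$. Then
$\mathrm d\tau_{X,p}=e^{-h_0(\Log_px)}|\omega|_p$, while the local height of
$aL+K_X$ is $e^{(h-h_0)(\Log_px)}$. Their quotient is
$e^{-h(\Log_px)}|\omega|_p$. The image of $|\omega|_\infty$ under $\Log_\infty$
is $2^d$ times Lebesgue measure, and each fibre of $v_p$ has
$|\omega|_p$-measure $(1-p^{-1})^d$. Since $r=d+b$, the local factors of
$\hat\tau(0)$ are $C_\infty$ and $C_p$.

We have $\Br_1U/\Br\QQ=H^2(\QQ,N^\vee)\cong H^1(\QQ,\QQ/\ZZ)^d$. Normalize
$\beta\neq0$ to vanish at $1\in U(\QQ)$. By class field theory, $\chi_\beta$ is
then a nontrivial continuous character of finite order of
\[
U(\mathbf A_\QQ)/U(\QQ)\cong\RR_{>0}^d\times\prod_p(\ZZ_p^\times)^d .
\]
It is therefore nontrivial on some $(\ZZ_p^\times)^d$. This group preserves both
$v_p^{-1}(A_p)$ and the measure above, so the local integral at $p$ vanishes.
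\end{proof}

Theorem~\ref{thm:main} follows from Theorems~\ref{thm:full}
and~\ref{thm:tamagawa}.

\subsection{Proof of Theorem \ref{thm:full}, part I: meromorphic continuation}
\label{sec:partI}
Let $Z(s)=\sum H(x)^{-s}$, summed over the $x\in U(\QQ)$ with $v_p(x)\in A_p$
for all $p$. We will work on the tube
\[
\cT=\{(s,z)\in\CC\times N^\vee_\CC\mid|\Re s-1|<\delta,\ |\Re z|<\delta\}.
\]
Here $\delta>0$ satisfies $(1+c)\delta\leq1/(4r)$, and will be decreased once
more in Lemma~\ref{lem:euler}. Put $\gamma=1-(1+c)\delta$. On $\cT$ we have
\begin{equation}\label{eq:gamma}
\Re(s\lambda+\langle z,y\rangle)\geq\gamma\lambda
\qquad\text{whenever }|y|\leq c\lambda .
\end{equation}

\subsubsection{The partial fraction lemma}
The function
\[
\Omega(t)=\sum_{\sigma\in\Sigma_{\max}}\prod_{\rho_j\in\sigma}
(1+|\langle t,\rho_j\rangle|)^{-1-1/(2d)}
\]
on $N^\vee_\RR$ is integrable and tends to $0$ at infinity, because the
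$\rho_j\in\sigma$ form a basis of $N$. Call a holomorphic function $f$ on $\cT$
\emph{admissible} if $f(s,z)\ll|s|^\kappa\,\Omega(\Im z)$ for some $\kappa$.
Call a function of $s$ \emph{tame} if it extends holomorphically to some strip
$|\Re s-1|<\delta'$ and is $O(|s|^\kappa)$ there for some $\kappa$. For
$v\in N_\RR$ and a finite set $J\subset N_\RR$, put
\[
\ell_v(s,z)=s-1+\langle z,v\rangle,\qquad b(J)=\#J-\dim\operatorname{span}J .
\]

\begin{lemma}\label{lem:key}
Let $f$ be admissible and let $J\subset N_\RR$ be finite. For
$1<\Re s<1+\delta$, put
\[
I_J(f;s)=\int_{N^\vee_\RR}\frac{f(s,it)}{\prod_{v\in J}\ell_v(s,it)}\dd t .
\]
Then $(s-1)^{b(J)}I_J(f;s)$ is tame.
\end{lemma}

\begin{proof}
We use induction on $\#J$. Suppose first that $0$ is not in the convex hull of
$J$; this includes the case $J=\emptyset$. Then there are $\xi\in N^\vee_\RR$
with $|\xi|<\delta$ and $\delta'\in(0,\delta)$ such that
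$\langle\xi,v\rangle\geq2\delta'$ for all $v\in J$. As $\Re z$ moves along the
segment from $0$ to $\xi$, each $\Re\ell_v$ stays at least $\Re s-1>0$. Cauchy's
theorem on the complex lines parallel to $\xi$ therefore gives
\[
I_J(f;s)=\int_{N^\vee_\RR}\frac{f(s,\xi+it)}{\prod_{v\in J}\ell_v(s,\xi+it)}\dd t .
\]
For $|\Re s-1|<\delta'$, each factor of this denominator has real part at least
$\delta'$. So $I_J(f;s)$ is itself tame, and we are done since $b(J)\geq0$.

Otherwise $\sum_{v\in J}c_vv=0$ with $c_v\geq0$ and $\sum c_v=1$. Then
$\sum c_v\ell_v=s-1$. If $c_v\neq0$, then removing $v$ does not change the span
of $J$, so $b(J\setminus\{v\})=b(J)-1$. Hence
\[
(s-1)^{b(J)}I_J(f;s)
=\sum_{c_v\neq0}c_v\,(s-1)^{b(J\setminus\{v\})}I_{J\setminus\{v\}}(f;s),
\]
which is tame by induction.
\end{proof}

\subsubsection{The finite places}
Define $G_p$ and its coefficients $g_p$ by multiplying out
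\[
G_p(s,z)=\prod_{v\in\Gamma^\circ}(1-p^{-s-\langle z,v\rangle})
\sum_{v\in A_p}p^{-sh(v)-\langle z,v\rangle}
=\sum_{v\in N}g_p(s,v)\,p^{-\langle z,v\rangle} .
\]
For $\bfv\in\bigoplus_pN$, put $g(s,\bfv)=\prod_pg_p(s,v_p)$. We say that a
series converges normally on $\cT$ if the suprema over $\cT$ of the absolute
values of its terms have a finite sum.

\begin{lemma}\label{lem:euler}
For small $\delta$, the series $\sum_p(G_p-1)$, expanded as a sum over $p$ and
$v$, converges normally on $\cT$. Consequently so does
\[
G(s,z):=\prod_pG_p(s,z)
=\sum_{\bfv\in\bigoplus_pN}g(s,\bfv)\,e^{-\langle z,y(\bfv)\rangle},
\]
and $G$ is bounded and holomorphic on $\cT$.
\end{lemma}

\begin{proof}
Multiplying out $G_p$ gives one term for each $J\subset\Gamma^\circ$ and
$v\in A_p$. Give it the weight $\lambda=\#J+h(v)$. By \eqref{eq:gamma}, its
absolute value is at most $p^{-\gamma\lambda}$. The number of terms of weight at
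most $T$ is $O(1+T^d)$, so each $G_p$ converges normally.

For $p\nmid S$ the weights do not depend on $p$. By
Proposition~\ref{prop:geometry}(1), the terms of weight at most $1$ are the
constant $1$ and the terms $\pm p^{-s-\langle z,v\rangle}$ with
$v\in\Gamma^\circ$, which cancel in pairs. The others have weight at least some
$\lambda_0>1$, so their suprema add up to $O(p^{-\gamma\lambda_0})$. It suffices
to take $\delta$ so small that $\gamma\lambda_0>1$.
\end{proof}

\subsubsection{The real place}
By \eqref{eq:gamma}, the function
\[
F(s,z)=\int_{N_\RR}e^{-sh(y)-\langle z,y\rangle}\dd y
\]
is holomorphic on $\cT$.

\begin{lemma}\label{lem:arch}
On $\cT$ we have $F(s,z)\ll|s|^{d+1}(1+|t|)^{-1/2}\,\Omega(t)$, where
$t=\Im z$.
\end{lemma}

\begin{proof}
A maximal cone $\sigma$ contributes
$F_\sigma=\prod_{\rho_j\in\sigma}(sa_j+\langle z,\rho_j\rangle)^{-1}$ to $F$.
Let $\mu_\sigma$ be the linear form which agrees with $h$ on $\sigma$. The
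integrand of $F$ is Lipschitz, and it decays exponentially together with its
gradient. So the gradient has integral zero, which says that
$\sum_\sigma(s\mu_\sigma+z)F_\sigma=0$. It follows that
\[
(1+|t|)\,|F|\ll|s|\sum_\sigma|F_\sigma| .
\]
Since $|sa_j+\langle z,\rho_j\rangle|\geq\gamma a_j$ and $|s|\geq\frac12$, the
triangle inequality gives
$1+|\langle t,\rho_j\rangle|\ll|s|\,|sa_j+\langle z,\rho_j\rangle|$. Hence
\[
F_\sigma\ll|s|^d\prod_{\rho_j\in\sigma}(1+|\langle t,\rho_j\rangle|)^{-1}
\ll|s|^d(1+|t|)^{1/2}\,\Omega(t).\qedhere
\]
\end{proof}

\subsubsection{The height zeta function}

\begin{proposition}\label{prop:continuation}
The series $Z(s)$ converges for $\Re s>1$, and $(s-1)^bZ(s)$ is tame. Its value
at $s=1$ is $2^d\lim_{\eps\downarrow0}\eps^bI_{\Gamma^\circ}(FG;1+\eps)$.
\end{proposition}

\begin{proof}
Let $1<\Re s<1+\delta$. Lemma~\ref{lem:arch} justifies the Fourier inversion
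\begin{equation}\label{eq:inversion}
e^{-sh(y)}=\int_{N^\vee_\RR}F(s,it)\,e^{i\langle t,y\rangle}\dd t .
\end{equation}
By Lemma~\ref{lem:euler}, the product
$\prod_p\sum_{v\in A_p}p^{-h(v)\Re s}=\zeta(\Re s)^rG(\Re s,0)$ is finite. So
$Z(s)$ converges, and we may insert \eqref{eq:inversion} in \eqref{eq:height}
and sum over $\bfv$ under the integral sign. This gives
\begin{equation}\label{eq:Z}
Z(s)=2^d\int_{N^\vee_\RR}F(s,it)\,G(s,it)
\prod_{v\in\Gamma^\circ}\zeta(1+\ell_v(s,it))\dd t .
\end{equation}

Write $\zeta(1+\ell)=1/\ell+\eta(\ell)$, where
\[
\eta(\ell)=\sum_{m\geq1}\int_m^{m+1}(m^{-1-\ell}-x^{-1-\ell})\dd x
\]
is holomorphic for $\Re\ell>-1$. The $m$-th term has absolute value at most
\[
m^{-1-\Re\ell}\min(2,|1+\ell|/m)\leq2m^{-1-\Re\ell}(|1+\ell|/m)^{1/(2r)} .
\]
On $\cT$ we have $|\Re\ell_v|\leq1/(4r)$ for $v\in\Gamma^\circ$, and so
$\eta(\ell_v)\ll\bigl(|s|(1+|\Im z|)\bigr)^{1/(2r)}$. By Lemmas~\ref{lem:euler}
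and~\ref{lem:arch}, the function
$f_J=FG\prod_{v\in\Gamma^\circ\setminus J}\eta(\ell_v)$ is thus admissible for
every $J\subset\Gamma^\circ$. Expanding the product in \eqref{eq:Z} gives
\[
Z(s)=2^d\sum_{J\subset\Gamma^\circ}I_J(f_J;s).
\]
Now $b(J)$ is the dimension of the space of linear relations among the elements
of $J$. By Proposition~\ref{prop:geometry}, we have $b(\Gamma^\circ)=b$, and
some relation involves every element of $\Gamma^\circ$. So $b(J)<b$ for
$J\neq\Gamma^\circ$, and Lemma~\ref{lem:key} gives the remaining claims.
\end{proof}

\subsection{Proof of Theorem \ref{thm:full}, part II: the main term}
\label{sec:partII}

\begin{proposition}\label{prop:leading}
We have $0<\tau<\infty$ and $\lim_{s\to1}(s-1)^bZ(s)=a^{-b}\alpha\tau$.
\end{proposition}

\begin{proof}
Let $0<\eps<\delta$. By the definition of $\psi$, and since $r-\dim W=b$,
\[
\prod_{v\in\Gamma^\circ}\frac1{\eps+i\langle t,v\rangle}
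=\int_{\RR^{\Gamma^\circ}}E(\eps u)\,e^{-i\langle t,\pi(u)\rangle}\dd u
=\eps^{-b}\int_W\psi(\eps w)\,e^{-i\langle t,w\rangle}\dd w .
\]
Insert this and the series for $G$ in $I_{\Gamma^\circ}(FG;1+\eps)$. Everything
converges absolutely, so we may integrate over $t$ first. By
\eqref{eq:inversion},
\[
\eps^bI_{\Gamma^\circ}(FG;1+\eps)
=\sum_{\bfv}g(1+\eps,\bfv)\int_W\psi(\eps w)\,e^{-(1+\eps)h(-w-y(\bfv))}\dd w .
\]
The integrand is at most $(\sup\psi)\,e^{-|w+y(\bfv)|/c}$, whose integral over
$W$ is bounded independently of $\bfv$. By Lemmas~\ref{lem:psi}
and~\ref{lem:euler}, dominated convergence applies to the integrals and then to
the sum. With Proposition~\ref{prop:continuation} we obtain the absolutely
convergent expression
\[
\lim_{s\to1}(s-1)^bZ(s)=\psi(0)\sum_{\bfv}g(1,\bfv)\,C_\infty(\bar\bfv).
\]
Because $\Gamma^\circ\subset W$, the definition of $g_p$ gives
$\sum_{v\in\bar v}g_p(1,v)=C_p(\bar v)$ for each $\bar v\in\bar N$. Collecting
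the $\bfv$ with the same image $\bar\bfv$ therefore turns the last sum into
$\tau$.

All terms of $\tau$ are nonnegative. The term $\bar\bfv=0$ is positive: we have
$C_\infty(0)>0$, each $C_p(0)$ is positive because $0\in A_p$, and
$\sum_p|C_p(0)-1|<\infty$ by Lemma~\ref{lem:euler}.
\end{proof}

What remains is Landau's classical differencing argument in one variable; see
\cite{PTZ25} for a survey of such Tauberian theorems. We include it for
completeness.

\begin{proof}[Proof of Theorem \ref{thm:full}]
Let $\cN(T)$ be the number of points in the sum $Z$ with $\log H(x)\leq T$, so
that $N_{(X,M),L,S}(B)=\cN(a\log B)$. By Proposition~\ref{prop:leading},
\[
\Res_{s=1}\frac{Z(s)e^{sT}}s=e^TQ_1(T),
\]
where $Q_1$ is a polynomial of degree $b-1$ with leading coefficient
$a^{-b}\alpha\tau/(b-1)!$. Fix a small $\delta'>0$ and a large integer $k$. By
Perron's formula and Proposition~\ref{prop:continuation}, the $k$-fold primitive
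$\cN_k(T)=\frac1{k!}\sum_x\max(T-\log H(x),0)^k$ of $\cN$ satisfies
\[
\cN_k(T)=\frac1{2\pi i}\int_{\Re s=1+\delta'}\frac{Z(s)e^{sT}}{s^{k+1}}\dd s
=\Res_{s=1}\frac{Z(s)e^{sT}}{s^{k+1}}+O(e^{(1-\delta')T}).
\]
Take the $k$-th difference quotient in $T$ with step $\pm\Delta$, where
$0<\Delta<1$. On the left this gives the average of
$\cN(T\pm\Delta(u_1+\dots+u_k))$ over $u\in[0,1]^k$, and the residue becomes the
same average of the function $e^TQ_1(T)$. As $\cN$ is nondecreasing, $\cN(T)$
lies between its two averages. Hence, as $T\to\infty$,
\[
\cN(T)=e^TQ_1(T)+O\bigl(\Delta T^{b-1}e^T+\Delta^{-k}e^{(1-\delta')T}\bigr).
\]
Choosing $\Delta=e^{-\delta'T/(k+1)}$ proves the theorem, with $Q(T)=Q_1(aT)$
and any positive $\theta<a\delta'/(k+1)$.
\end{proof}

\begin{thebibliography}{Moe25b}

\bibitem[BT95]{BT95} V.~V. Batyrev and Yu.~Tschinkel, \emph{Rational points of
bounded height on compactifications of anisotropic tori}, Internat. Math. Res.
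Notices (1995), no.~12, 591--635.

\bibitem[BT96]{BT96} V.~V. Batyrev and Yu.~Tschinkel, \emph{Height zeta
functions of toric varieties}, J. Math. Sci. \textbf{82} (1996), 3220--3239.

\bibitem[BT98a]{BT98a} V.~V. Batyrev and Yu.~Tschinkel, \emph{Manin's conjecture
for toric varieties}, J. Algebraic Geom. \textbf{7} (1998), 15--53.

\bibitem[BT98b]{BT98b} V.~V. Batyrev and Yu.~Tschinkel, \emph{Tamagawa numbers
of polarized algebraic varieties}, Ast\'erisque \textbf{251} (1998), 299--340.

\bibitem[Bon26]{Bon26} N.~Bongiorno, \emph{The multi-height distribution implies
the Batyrev--Manin principle}, arXiv:2603.13938.

\bibitem[Bre01a]{Bre01a} R.~de la Bret\`eche, \emph{Compter des points d'une
vari\'et\'e torique}, J. Number Theory \textbf{87} (2001), 315--331.

\bibitem[Bre01b]{Bre01b} R.~de la Bret\`eche, \emph{Estimation de sommes
multiples de fonctions arithm\'etiques}, Compositio Math. \textbf{128} (2001),
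261--298.

\bibitem[BV99]{BV99} M.~Brion and M.~Vergne, \emph{Arrangement of hyperplanes I:
Rational functions and Jeffrey--Kirwan residue}, Ann. Sci. \'Ecole Norm. Sup.
(4) \textbf{32} (1999), 715--741.

\bibitem[CLT01]{CLT01} A.~Chambert-Loir and Yu.~Tschinkel, \emph{Fonctions
z\^eta des hauteurs des espaces fibr\'es}, Rational points on algebraic
varieties, Progr. Math. 199, Birkh\"auser, 2001, 71--115.

\bibitem[CLS11]{CLS11} D.~Cox, J.~Little and H.~Schenck, \emph{Toric varieties},
Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

\bibitem[Ess07]{Ess07} D.~Essouabri, \emph{Manin's conjecture on toric varieties
with different heights}, arXiv:0711.1520.

\bibitem[Moe25a]{Moe25a} B.~Moerman, \emph{Manin's conjecture for $\cM$-points},
arXiv:2512.07654.

\bibitem[Moe25b]{Moe25b} B.~Moerman, \emph{$\cM$-points of bounded height on
toric varieties}, arXiv:2512.16746.

\bibitem[PTZ25]{PTZ25} L.~B. Pierce, C.~L. Turnage-Butterbaugh and A.~Zaman,
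\emph{A guide to Tauberian theorems for arithmetic applications},
arXiv:2504.16233.

\bibitem[PS24]{PS24} M.~Pieropan and D.~Schindler, \emph{Hyperbola method on
toric varieties}, J. \'Ec. polytech. Math. \textbf{11} (2024), 107--157.

\bibitem[Sal98]{Sal98} P.~Salberger, \emph{Tamagawa measures on universal
torsors and points of bounded height on Fano varieties}, Ast\'erisque
\textbf{251} (1998), 91--258.

\bibitem[SS24]{SS24} A.~Shute and S.~Streeter, \emph{Semi-integral points of
bounded height on toric varieties}, arXiv:2410.02039.

\bibitem[ST99]{ST99} M.~Strauch and Yu.~Tschinkel, \emph{Height zeta functions
of toric bundles over flag varieties}, Selecta Math. (N.S.) \textbf{5} (1999),
325--396.

\bibitem[TTT26]{TTT26} R.~Takloo-Bighash, S.~Tanimoto and Yu.~Tschinkel,
\emph{Manin's conjecture for equivariant compactifications of algebraic groups
and homogeneous spaces}, arXiv:2612.37749.

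\end{thebibliography}
\end{document}
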